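\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\oz}{^{(1,0)}}
\newcommand{\zo}{^{(0,1)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
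\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[All Darboux transforms of a constant mean curvature torus]
{All Darboux transforms of a constant mean curvature torus and its
unnormalised spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A constant mean curvature torus $f\colon T^2=\C/\Gamma\to\R^3$ has two
spectral curves. The \emph{eigenline curve} $\Sigma_e$ is built from the
holonomy $H^\mu$ of a family $\nabla^\mu$, $\mu\in\C_*$, of flat
${\bf SL}(2,\C)$ connections, and it underlies the classification of these
tori \cite{PS,Hitchin,Bobenko}. The \emph{multiplier curve} $\Sigma_m$
consists of those $\chi\in\Hom(\Gamma,\C_*)$ for which the space $H^0_\chi$
of quaternionic holomorphic sections with monodromy $\chi$ is non-zero.
These sections give the closed Darboux transforms of $f$ \cite{BLPP}.

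Carberry, Leschke and Pedit \cite[Theorem 5.3, Corollary 5.4]{CLP} proved
that the two curves have the same normalisation, and that the eigenline and
kernel bundles agree on it. The transforms parametrised by the normalisation
are therefore \emph{$\mu$--Darboux transforms}, that is, they come from
parallel sections of some $\nabla^\mu$, and they have constant mean
curvature. Bohle \cite{Bohle} compared the normalised curves for constrained
Willmore tori in $S^4$. Normalising discards the additional sections at the
singular points of $\Sigma_m$. In \cite[Theorem 5.2]{CLP} these appear as at
most countably many projective spaces of Darboux transforms, of undetermined
position and dimension. Lower bounds for some of the spaces $H^0_\chi$,
obtained from branch points and from $\mu$--derivatives of parallel sections,
are used in the energy estimates of \cite{FLPP,HHN}. Three questions remain.
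What are all the sections with a given multiplier? How are the curves related
before normalisation? What kind of surfaces are the additional transforms?

We answer the first question for constant mean curvature tori in $\R^3$,
$S^3$ and $H^3$, with no hypothesis on $\chi$ or on $\Sigma_e$. Every
holomorphic section with monodromy is, in exactly one way, a finite sum of
parallel sections and their $\mu$--derivatives (Theorem~\ref{thm:main}). It
follows that
\begin{equation}\label{eq:dim}
\dim_\C H^0_\chi=\sum_{\mu_0\in\C_*}\ \min_{\gamma\in\Gamma}\
\ord_{\mu=\mu_0}\bigl(\tr H^\mu_\gamma-\chi_\gamma-\chi_\gamma^{-1}\bigr).
\end{equation}
The same decomposition holds for Willmore tori in $S^3$ which are not
Euclidean minimal. It extends to every constrained Willmore torus in $S^4$
and every $\chi\ne1$ once the values $\mu=0,\infty$ are admitted. In that
generality neither of these two modifications can be omitted.

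The answer to the second question is an isomorphism of sheaves. The duals of
the spaces $H^0_\chi$ are the fibres of a coherent sheaf $\cK$ on $\Sigma_m$.
We show that $\cK$ is the direct image of the dual eigenline bundle, and that
the open eigenline curve, with its singularities, is the spectrum of the
endomorphism sheaf of $\cK$ (Theorem~\ref{thm:sheaf}). In the language of
\cite{KLSS} it is the ``middleding'' of $\cK$. A related comparison, between
the multiplier curve and the curve of the quaternionic KP hierarchy, is made
in \cite{McIntosh}. We also find that only finitely many of the projective
spaces above have positive dimension.

For the third question, Theorem~\ref{thm:geometry} decides which immersed
Darboux transforms of a constant mean curvature torus in $\R^3$ are
isothermic, which are constrained Willmore and which have constant mean
curvature in a space form. The transforms given by the isothermic and the
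constrained Willmore families of connections were studied by Bohle
\cite{Bohle} and Leschke \cite{Leschke}, and Leschke identified those of
constant mean curvature among them. The new point here is that no other
transforms have these properties. On a cover of degree at most two, every
constant mean curvature torus has immersed transforms with none of them.

The main tool is an operator on sections with monodromy whose eigenvectors
are the parallel sections. It is suggested by the form of the equation for
parallel sections in the proof of \cite[Theorem 2.5]{Bohle}. The duality
between Floquet solutions and a coherent sheaf is a standard device of
Floquet theory \cite{Kuchment}.

\section{Darboux transformations and flat connections}

We use the notation of \cite{CLP}. A conformal immersion
$f\colon T^2\to S^4=\HP^1$ is a line subbundle $L$ of the trivial
$\H^2$--bundle $V$. The projection is $\pi\colon V\to V/L$ and the derivative
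of $f$ is $\delta=\pi d|_L$. The quotient $V/L$ has the holomorphic structure
$D$ given by $D\pi=(\pi d)''$. All sections are taken over the universal
cover $\C$. A holomorphic section $\varphi$ has a unique lift $\hat\varphi$
with $d\hat\varphi\in\Omega^1(L)$, its \emph{prolongation}, and then
$d\hat\varphi\in\Gamma(KL)$. If $\varphi\ne0$ its zeros are isolated, and
$\hat\varphi\H$ is a \emph{Darboux transform} of $f$. The transform
determines $\varphi$ up to a constant quaternion. It is closed, that is,
defined on $T^2$, precisely when this constant can be chosen so that
$\gamma^*\varphi=\varphi\chi_\gamma$ for a multiplier
$\chi\in\Hom(\Gamma,\C_*)$. For these facts see \cite{BLPP}.

Quaternionic spaces are regarded as complex spaces by right multiplication
$I$ with $i$, and the types $(1,0)$ and $(0,1)$ refer to $I$.

\begin{definition}
A holomorphic section of $V/L$ is a \emph{Floquet section} if its
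$\Gamma$--translates span a finite dimensional space. We write
$\cF=\bigoplus_\chi\cF_\chi$ for the decomposition of the space of Floquet
sections into generalised eigenspaces of $\Gamma$. The subspace of
$\cF_\chi$ killed by all products of $n$ operators $\gamma^*-\chi_\gamma$ is
denoted by $\cF^n_\chi$.
\end{definition}

The space $\cF^1_\chi=H^0_\chi$ is finite dimensional by ellipticity.
Applying $\gamma^*-\chi_\gamma$ for two generators embeds
$\cF^{n+1}_\chi/\cF^1_\chi$ in $\cF^n_\chi\oplus\cF^n_\chi$, so every
$\cF^n_\chi$ is finite dimensional.

We treat two families of connections together. Each is defined on a flat
quaternionic bundle $(W,\nabla)$ over $T^2$ with a complex structure $S$, an
$S$--stable quaternionic line subbundle $F$ and forms
$A,Q\in\Omega^1(\End W)$ such that
\begin{equation}\label{eq:structure}
\begin{gathered}
\nabla S=2(*Q-*A),\qquad *A=SA,\qquad *Q=QS,\\
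\im A\subset F,\qquad d^\nabla{*A}=0.
\end{gathered}
\end{equation}
In both cases the complex connections
\[
\nabla^\mu=\nabla+(\mu-1)A\oz+(\mu^{-1}-1)A\zo,\qquad\mu\in\C_*,
\]
are flat and satisfy $(\nabla^\mu\psi)j=\nabla^{1/\bar\mu}(\psi j)$. A
section $\psi$ of $W$ is \emph{admissible} if $\nabla\psi\in\Gamma(KF)$,
which means that $\nabla\psi$ is $F$--valued and $*\nabla\psi=S\nabla\psi$.
The condition is unchanged if $\nabla$ is replaced by $\nabla^\mu$. In
particular $\nabla^\mu$--parallel sections are admissible.

\subsection*{Constant mean curvature tori}
For $f\colon T^2\to\R^3$ of mean curvature one, take $W=F=V/L$. The
connection $\nabla$ is the trivial one given by identifying $V/L$ with the
point at infinity $e\H$ \cite[Section 3]{CLP}. The admissible sections are
the holomorphic ones. The forms $A$ and $Q$ anticommute with $S$, and they
have no zeros because $f$ is immersed and has no umbilics.

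A torus of constant mean curvature $H$ in a space form of curvature $\kappa$
has $H^2+\kappa>0$, so its universal cover has a Lawson cousin in $\R^3$ of
non-zero mean curvature. The cousin is a Calapso transform of $f$
\cite[Chapter 5]{HJ}: it is obtained by replacing $d$ with $d+\omega$ for a
closed form $\omega\in\Omega^1(\Hom(V/L,L))$ on $T^2$. This leaves $\pi d$,
and hence $D$, unchanged. As $\Gamma$ acts on the cousin by Euclidean
motions, the connection $\nabla$ of the cousin descends to $V/L$ over $T^2$
with unitary holonomy. The same structure is thus available in $S^3$ and
$H^3$.

\subsection*{Constrained Willmore tori}
Here $W=V$, $\nabla=d$, $F=L$ and $S$ is the mean curvature sphere
congruence. The forms $A,Q$ are the Hopf fields corrected by a Lagrange
multiplier, written $A_\circ,Q_\circ$ in \cite[Section 2]{Bohle}. The
admissible sections are the prolongations, which we identify with the
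holomorphic sections of $V/L$. Let $L_\pm\subset L$ be the complex subbundles
on which $S=\pm I$. The Hopf fields anticommute with $S$ and the Lagrange
multiplier vanishes on $L$, so
\begin{equation}\label{eq:nilpotent}
\im A\oz\subset L_+\subset\ker A\oz,\qquad
\im A\zo\subset L_-\subset\ker A\zo.
\end{equation}
A torus is \emph{isothermic} if it has a non-zero closed form
$\omega\in\Omega^1(\Hom(V/L,L))$. Such a form satisfies $*\omega=S\omega$,
and adding it to $2{*A}$ amounts to changing the Lagrange multiplier.
Constant mean curvature tori in space forms are both isothermic and
constrained Willmore \cite[Section 2.3]{Bohle}. For them $\nabla^\mu$ means
the first family unless we say otherwise.

\begin{lemma}\label{lem:closed}
If $\psi$ is admissible then $2{*A}\psi-*\nabla\psi$ is
$d^\nabla$--closed. For each $\nu\in\C_*$ the form
\[
\theta_\nu(\psi)=\nabla\oz\psi+\nu^{-1}\nabla\zo\psi
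\]
is closed with respect to $\nabla^\nu$.
\end{lemma}

\begin{proof}
The form $\alpha=\nabla\psi$ is closed, and $*Q\wedge\alpha=0$ by type. Hence
$d^\nabla{*\alpha}=\nabla S\wedge\alpha=-2{*A}\wedge\alpha$, which gives the
first claim. It also gives
\[
d^\nabla\alpha\oz=-d^\nabla\alpha\zo
=A\zo\wedge\alpha\oz-A\oz\wedge\alpha\zo .
\]
So $d^\nabla\theta_\nu(\psi)$ is $1-\nu^{-1}$ times the right hand side. This
cancels against
\[
(\nabla^\nu-\nabla)\wedge\theta_\nu(\psi)
=(1-\nu^{-1})A\oz\wedge\alpha\zo+(\nu^{-1}-1)A\zo\wedge\alpha\oz.\qedhere
\]
\end{proof}

Expanding $\nabla^\mu(\psi_1+\psi_2\mu^{-1}+\cdots)=0$ in powers of $\mu$
leads to the following substitute for parallel sections and their
derivatives at the poles of the family.

\begin{definition}
A \emph{chain at $\infty$} is a sequence $\psi_0=0,\psi_1,\dots,\psi_n$ of
admissible sections such that, for $1\le k\le n$,
\begin{equation}\label{eq:chain}
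A\oz\psi_k+(\nabla-A)\oz\psi_{k-1}=0,\qquad
(\nabla-A)\zo\psi_k+A\zo\psi_{k-1}=0.
\end{equation}
Chains at $0$ are defined by exchanging the types. The members of chains
contained in $\cF_\chi$ form $\Gamma$--invariant subspaces
$\cF_\chi(\infty)$ and $\cF_\chi(0)$.
\end{definition}

\begin{lemma}\label{lem:nochains}
All chains vanish for constant mean curvature tori in space forms. They also
vanish for Willmore tori in $S^3$, taken with zero Lagrange multiplier, which
are not M\"obius equivalent to minimal surfaces in $\R^3$ with planar ends.
\end{lemma}

\begin{proof}
Multiplication by $j$ exchanges the two kinds of chain. By induction it
suffices to show that the first member $\psi$ of a chain at $\infty$
vanishes. Put $\psi_-=\frac12(1+IS)\psi$. In both cases $A$ anticommutes with
$S$, so $A\psi_-=A\oz\psi=0$. Moreover $I{*A}\psi=A\zo\psi=\nabla\zo\psi$,
and therefore
\[
\nabla\psi_-=\nabla\zo\psi+I(*Q-*A)\psi=I{*Q}\psi .
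\]
In the first case $A$ and $Q$ have no kernel, so $\psi_-=0$ and then
$\psi=0$.

A Willmore torus in $S^3$ is real analytic. On an open dense set $\ker Q=L$,
and $\im Q=\ker A$ is the dual surface, which is constant only in the
excluded case \cite[Sections 10 and 11]{BFLPP}. Both $\psi_-$ and $d\psi_-$
take values in $\ker A$, so $\psi_-\not\equiv0$ would make the dual surface
constant. Thus $\psi_-=0$ and $Q\psi=0$. Then $\pi\psi=0$, and so $\psi=0$.
\end{proof}

\section{Holomorphic sections with monodromy}

Fix a base point $p$. For $v\in W_p$ let $\Phi^\mu v$ be the
$\nabla^\mu$--parallel section with value $v$ at $p$. It depends
holomorphically on $\mu$, and the holonomy is given by
$\gamma^*\Phi^\mu=\Phi^\mu H^\mu_\gamma$. We call $\chi$ an \emph{eigenvalue}
of $H^\mu$ if some $v\neq0$ satisfies $H^\mu_\gamma v=\chi_\gamma v$ for all
$\gamma$.

Let $\cP(\mu_0)$ be the space of $W_p$--valued principal parts at $\mu_0$,
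that is, meromorphic germs modulo holomorphic germs. Put
$\cP=\bigoplus_{\mu_0\in\C_*}\cP(\mu_0)$. The group $\Gamma$ acts on $\cP$ by
multiplication with $H^\mu_\gamma$. This does not raise pole orders, so $\cP$
is a direct sum of generalised eigenspaces $\cP_\chi$. The \emph{residue map}
\[
\cR\colon\cP\to\cF,\qquad
\cR(v)=\sum_{\mu_0}\Res_{\mu=\mu_0}\Phi^\mu v(\mu)\,d\mu,
\]
is $\Gamma$--equivariant. A simple pole gives a parallel section, and higher
poles give $\mu$--derivatives of parallel sections.

\begin{lemma}\label{lem:decomposition}
Suppose that $\chi$ is not an eigenvalue of $H^\nu$ for some
$\nu\in\C_*\setminus\{1\}$. Then $\cR$ is injective on $\cP_\chi$ and
\begin{equation}\label{eq:decomposition}
\cF_\chi=\cR(\cP_\chi)\oplus\cF_\chi(0)\oplus\cF_\chi(\infty).
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $\psi\in\cF_\chi$ there is a unique
$G\psi\in\cF_\chi$ with
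\begin{equation}\label{eq:G}
\nabla^\nu G\psi=\theta_\nu(\psi).
\end{equation}
By Lemma~\ref{lem:closed} the form $\theta_\nu(\psi)\in\Gamma(KF)$ has a
$\nabla^\nu$--primitive on $\C$, and any primitive is admissible. Its
translates are primitives of the translates of $\theta_\nu(\psi)$, so it is a
Floquet section. Its component in $\cF_\chi$ solves \eqref{eq:G}. The
solution is unique because, by hypothesis, $\cF_\chi$ contains no non-zero
$\nabla^\nu$--parallel section. Hence $G$ is linear, commutes with $\Gamma$
and preserves the finite dimensional spaces $\cF^n_\chi$. So $\cF_\chi$ is
the direct sum of the generalised eigenspaces of $G$.

Put $g(\mu)=(\mu-1)/(\mu-\nu)$. From $\nabla^\mu\Phi^\mu=0$ we get
\[
g(\mu)\nabla^\nu\Phi^\mu
=(1-\mu)A\oz\Phi^\mu+\nu^{-1}(1-\mu^{-1})A\zo\Phi^\mu
=\theta_\nu(\Phi^\mu).
\]
An element $v\in\cP_\chi$ has no pole at $\nu$, since the leading coefficient
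would be a generalised eigenvector of $H^\nu$ for $\chi$. Thus
$gv\in\cP_\chi$ is defined and $G\cR(v)=\cR(gv)$. If $\cR(v)=0$ then
$\cR(g^kv)=0$ for all $k\ge0$, and evaluation at $p$ gives
$\sum\Res g^kv\,d\mu=0$. Polynomials in $g$ realise arbitrary finite jets at
the poles of $v$, so $v=0$. This proves injectivity.

Let $U$ be the sum of the generalised eigenspaces of $G$ for eigenvalues
other than $g(\infty)=1$ and $g(0)=\nu^{-1}$. The relation $G\cR(v)=\cR(gv)$
shows that $\cR(\cP_\chi)\subset U$. For the reverse inclusion, split
\eqref{eq:G} into types:
\begin{equation}\label{eq:types}
\begin{aligned}
\nabla\oz(G-1)\psi+(\nu-1)A\oz G\psi&=0,\\
\nabla\zo(G-\nu^{-1})\psi+(\nu^{-1}-1)A\zo G\psi&=0.
\end{aligned}
\end{equation}
On $U$ the operator $\Lambda=(\nu G-1)(G-1)^{-1}$ is defined and invertible.
It satisfies $\Lambda-1=(\nu-1)G(G-1)^{-1}$ and
$\Lambda^{-1}-1=(\nu^{-1}-1)G(G-\nu^{-1})^{-1}$. So \eqref{eq:types} says
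that
\[
\nabla\psi+A\oz(\Lambda-1)\psi+A\zo(\Lambda^{-1}-1)\psi=0
\qquad\text{for all }\psi\in U.
\]
Given $\psi\in U$, apply this to the rational family
$\psi^\mu=(\mu-\Lambda)^{-1}\psi$. We obtain
\[
\nabla^\mu\psi^\mu=A\oz\psi-\mu^{-1}A\zo\Lambda^{-1}\psi,
\]
which is holomorphic in $\mu\in\C_*$. Put $v(\mu)=\psi^\mu(p)$. The section
$\psi^\mu-\Phi^\mu v(\mu)$ solves the same equation and vanishes at $p$, so
it is holomorphic in $\mu\in\C_*$. The residues of $(\mu-\Lambda)^{-1}$ sum
to the identity, and hence $\psi=\cR(v)$. By equivariance $v$ may be replaced
by its component in $\cP_\chi$. Thus $U=\cR(\cP_\chi)$.

On the generalised eigenspace for the eigenvalue $1$ we have
$G=(1-Z)(1-\nu Z)^{-1}$ with $Z=(G-1)(\nu G-1)^{-1}$ locally nilpotent.
Substituting this in \eqref{eq:types} gives
\[
\nabla\oz Z\psi+A\oz(1-Z)\psi=0,\qquad
\nabla\zo\psi-A\zo(1-Z)\psi=0 .
\]
So if $Z^n\psi=0$, the sections $\psi_k=Z^{n-k}\psi$ form a chain at
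$\infty$. Conversely, given a chain at $\infty$ in $\cF_\chi$, let $Z$ denote
the shift of the index by $-1$. The same substitution shows that
$(1-Z)(1-\nu Z)^{-1}\psi_k$ solves the equation defining $G\psi_k$. Hence
$(G-1)\psi_k$ is a combination of earlier members, and $(G-1)^k\psi_k=0$.
This generalised eigenspace is therefore $\cF_\chi(\infty)$. The substitution
$G=(Z-1)(Z-\nu)^{-1}$ identifies in the same way the generalised eigenspace
for $\nu^{-1}$ with $\cF_\chi(0)$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $f$ be a constant mean curvature torus in $\R^3$, $S^3$ or $H^3$,
or a Willmore torus in $S^3$ as in Lemma~\ref{lem:nochains}. Then
$\cR\colon\cP\to\cF$ is an isomorphism. In particular, for every multiplier
$\chi$ the space $H^0_\chi$ is isomorphic to
\[
\cP^1_\chi=\{v\in\cP\mid (H^\mu_\gamma-\chi_\gamma)v(\mu)
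\text{ is holomorphic for all }\gamma\in\Gamma\}.
\]
\item Let $f$ be any constrained Willmore torus in $S^4$ and let $\chi\ne1$.
Then $\cR$ is injective on $\cP_\chi$ and \eqref{eq:decomposition} holds. In
particular
\[
H^0_\chi=\cR(\cP^1_\chi)\oplus\bigl(H^0_\chi\cap\cF_\chi(0)\bigr)
\oplus\bigl(H^0_\chi\cap\cF_\chi(\infty)\bigr).
\]
The same is true for $\chi=1$ unless every $H^\mu$ has a fixed vector.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemmas~\ref{lem:nochains} and \ref{lem:decomposition} we need only
exclude that some $\chi$ is an eigenvalue of $H^\mu$ for all $\mu\ne1$.
Otherwise take $\mu_n\to\infty$ and $\nabla^{\mu_n}$--parallel unit vectors
$\psi_n$ in the finite dimensional space $H^0_\chi$. A subsequence converges,
with all derivatives, to some $\psi\ne0$. In the limit the equations
\[
(\mu_n-1)^{-1}\nabla\oz\psi_n+A\oz\psi_n=0,\qquad
\nabla\zo\psi_n+(\mu_n^{-1}-1)A\zo\psi_n=0
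\]
say that $(0,\psi)$ is a chain at $\infty$. This contradicts
Lemma~\ref{lem:nochains}.

(ii) The set of $\mu$ for which $\chi$ is an eigenvalue of $H^\mu$ is closed,
and $H^1$ is trivial. So Lemma~\ref{lem:decomposition} applies.
\end{proof}

\begin{rem}
Super conformal tori with $Q=0$ show that part (ii) cannot be brought into
the form of part (i). For them every $H^\mu$ is trivial and $V/L$ has
positive degree \cite[Section 2]{Bohle}. For $\chi\ne1$ we then have
$\cP_\chi=0$, although $H^0_\chi\ne0$ by \cite[Lemma 2.3]{BPP}. For $\chi=1$
the residue map sends the infinite dimensional space $\cP$ into $H^0_1$, so
it is not injective.
\end{rem}

\section{The eigenline and multiplier spectral curves}

In this section $f$ is a constant mean curvature torus in any of the three
space forms. The matrices $H^\mu_\gamma\in{\bf SL}(2,\C)$ commute, and for
generic $\mu$ they have exactly two common eigenlines. Removing the zeros
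from a non-vanishing trace-free part of one of them gives a trace-free
holomorphic matrix $\xi(\mu)$ without zeros on $\C_*$. Then
$H_\gamma=t_\gamma+s_\gamma\xi$ with holomorphic functions $t_\gamma$ and
$s_\gamma$. The open eigenline curve, the eigenline bundle and the eigenvalue
map $h\colon\Sigma_e^\circ\to\Sigma_m$ of \cite{CLP} are
\[
\Sigma_e^\circ=\{(\mu,y)\mid y^2=-\det\xi(\mu)\},\qquad
\cE=\ker(\xi-y),\qquad h_\gamma=t_\gamma+s_\gamma y .
\]
Since $\xi-y$ has rank one everywhere, $\cE$ is a line bundle even at
singular points. Multiplication by $j$ induces an involution $\rho$ without
fixed points, which covers $\mu\mapsto1/\bar\mu$ and satisfies
$h\circ\rho=\bar h$.

We use two known results. First, $\Sigma_e^\circ$ is compactified by two
smooth branch points $P_0$ and $P_\infty$. Near $P_\infty$, with
$\zeta^2=\mu$,
\begin{equation}\label{eq:asymptotics}
\log h_\gamma=w\gamma\zeta+(\text{a function holomorphic at }\zeta=\infty),
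\qquad w\in\C_* .
\end{equation}
See \cite[Theorem 4.2]{CLP}, and \cite{Hitchin,Bobenko},
\cite[Section 6.3]{FLPP} for the other space forms. In particular $h$ is
proper. Secondly, for any quaternionic holomorphic line bundle of degree zero
over a torus, $\dim H^0_\chi\le1$ outside a discrete set of multipliers
\cite[Theorem 2.6]{BPP}.

\begin{theorem}\label{thm:dim}
For every multiplier $\chi$ the dimension of $H^0_\chi$ is given by
\eqref{eq:dim}.
\end{theorem}

\begin{proof}
By the Smith normal form, the kernel of $H_\gamma-\chi_\gamma$ on
$\cP(\mu_0)$ has dimension equal to the order at $\mu_0$ of
\[
\det(H_\gamma-\chi_\gamma)
=-\chi_\gamma(\tr H_\gamma-\chi_\gamma-\chi_\gamma^{-1}).
\]
By Theorem~\ref{thm:main} it suffices to find one $\gamma$ whose kernel is
contained in all the others. This is clear if one of the orders is zero.
Otherwise the eigenvalues of $H^{\mu_0}$ are $\chi$ and $\chi^{-1}$, by
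linear independence of characters.

If $\chi\ne\chi^{-1}$ we can diagonalise holomorphically near $\mu_0$, so
that $H=\operatorname{diag}(h,h^{-1})$ with $h(\mu_0)=\chi$. The $\gamma$
with $\chi_\gamma^2=1$ form a proper subgroup of $\Gamma$. So do the $\gamma$
for which $\ord(h_\gamma-\chi_\gamma)$ is not minimal. A group is not the
union of two proper subgroups, and any $\gamma$ outside both will do.

If $\chi=\chi^{-1}$ then $\chi_\gamma H_\gamma$ is unipotent at $\mu_0$. Near
$\mu_0$ its logarithm is $l_\gamma\xi$ for a holomorphic function $l_\gamma$,
and $H_\gamma-\chi_\gamma$ is an invertible multiple of $l_\gamma\xi$. Choose
$\gamma$ with $\ord l_\gamma$ minimal.
\end{proof}

We now assemble the spaces $H^0_\chi$ into a sheaf. Locally in $\chi$, the
operator $D$ on sections with multiplier $\chi$ is gauge equivalent to a
holomorphic family of Fredholm operators on sections over $T^2$. Splitting
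off an invertible block leaves a holomorphic matrix $M(\chi)$ with kernel
$H^0_\chi$; see the proof of \cite[Proposition 3.1]{BPP}. Let $\cK$ be the
cokernel sheaf of the transposed family. Locally it is the cokernel of $M^t$.
So $\cK$ is a coherent sheaf on $\Hom(\Gamma,\C_*)$ with support $\Sigma_m$
and fibres $(H^0_\chi)^*$.

More generally, let $\m$ be the maximal ideal of the local ring $\cO_\chi$.
A functional on $\cK_\chi/\m^n\cK_\chi$ is a solution of $Mu=0$ with
coefficients in $(\cO_\chi/\m^n)^*$. Equivalently, it is a holomorphic
section of $V/L$ with these coefficients whose monodromy is the natural
action of $\Gamma$ on them. The ring $\cO_\chi/\m^n$ is the quotient of the
group ring $\C[\Gamma]$ by the $n$th power of the ideal generated by the
elements $\gamma-\chi_\gamma$. Evaluating the coefficients at $1$ therefore
gives
\begin{equation}\label{eq:dual}
(\cK_\chi/\m^n\cK_\chi)^*=\cF^n_\chi .
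\end{equation}

\begin{theorem}\label{thm:sheaf}
For a constant mean curvature torus in $\R^3$, $S^3$ or $H^3$ the map
$h\colon\Sigma_e^\circ\to\Sigma_m$ is finite and surjective, and
\[
\cK\cong h_*\cE^*,\qquad \mathcal End(\cK)\cong h_*\cO_{\Sigma_e^\circ}.
\]
Thus $(\Sigma_m,\cK)$ and the unnormalised data $(\Sigma_e^\circ,\cE,h)$
determine each other. The dimension of $H^0_\chi$ is the length of the
scheme-theoretic fibre $h^{-1}(\chi)$. It exceeds one exactly at the singular
points of $\Sigma_m$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dim} the proper map $h$ is surjective with finite fibres.
So $h_*\cE^*$ is coherent. The parallel sections $\Phi^\mu v$ with
$v\in\cE_x$ lie in $H^0_{h(x)}$ and depend holomorphically on $x$. This
defines a map from $\cE$ to the kernel of $h^*M$ and, by transposition, a
morphism $\iota\colon\cK\to h_*\cE^*$.

Locally in $\mu$ there is a frame in which
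$\xi=\left(\begin{smallmatrix}0&1\\-\det\xi&0\end{smallmatrix}\right)$, and
then $\cE$ is spanned by $(1,y)^t$. Restriction of linear forms to $\cE$ is
therefore an isomorphism $W_p^*\otimes\cO_{\C_*}\cong\mu_*\cE^*$. It turns
composition with $H_\gamma$ into multiplication by $h_\gamma$. The residue
pairing identifies $\cP(\mu_0)$ with the functionals on
$W_p^*\otimes\cO_{\mu_0}$ which depend only on a finite jet. Hence the dual
of $(h_*\cE^*)_\chi/\m^n(h_*\cE^*)_\chi$ is the subspace of $\cP$ killed by
all products of $n$ operators $H_\gamma-\chi_\gamma$.

Under this identification and \eqref{eq:dual}, the transpose of $\iota$ sends
$v$ to the section obtained by applying the functional $v$ to $\Phi^\mu$.
This section is $\cR(v)$. By Theorem~\ref{thm:main}, $\iota$ is an
isomorphism modulo $\m^n$ for all $\chi$ and $n$. So it is an isomorphism on
completed stalks, and hence an isomorphism. Taking fibres gives the statement
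about lengths.

If $\dim H^0_\chi=1$ then $\cO\to h_*\cO_{\Sigma_e^\circ}$ is surjective near
$\chi$ by Nakayama's lemma, so $h$ is an isomorphism over a neighbourhood of
$\chi$ in $\Sigma_m$. This holds outside a discrete set. A local endomorphism
of $\cK$ therefore commutes with $h_*\cO_{\Sigma_e^\circ}$ outside a discrete
set. It then commutes everywhere, because a line bundle on a reduced curve
has no sections with discrete support. So it is an endomorphism of the line
bundle $\cE^*$, that is, a function on $\Sigma_e^\circ$.

Over a smooth point of $\Sigma_m$ the finite bimeromorphic map $h$ is an
isomorphism, so $\dim H^0_\chi=1$ there. Conversely, if $\dim H^0_\chi=1$
then $\chi$ is not real, since for real $\chi$ the space $H^0_\chi$ is
quaternionic. At points of $\Sigma_e^\circ$ with $y=0$ we have
$h_\gamma=\pm1$. So $y\neq0$ at the point over $\chi$, and both curves are
smooth there.
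\end{proof}

We can now list all closed Darboux transforms. The statements about double
points below can also be extracted from the general asymptotic analysis in
\cite{BPP}. Here they follow directly from Theorem~\ref{thm:sheaf}.

\begin{corollary}\label{cor:space}
The multiplier curve has infinitely many singular points. All but finitely
many of them are ordinary double points at real multipliers with
$\dim_\C H^0_\chi=2$. The space of closed Darboux transforms is obtained from
$\Sigma_m$ modulo complex conjugation by replacing finitely many points with
projective spaces. If $n$ is the number \eqref{eq:dim}, the space over $\chi$
is $\CP^{n-1}$ for non-real $\chi$ and $\HP^{n/2-1}$ for real $\chi$.
\end{corollary}

\begin{proof}
On $U=\{|\zeta|>r\}$ write $\log h_\gamma=a_1\gamma+a_2\bar\gamma$ and put
$u_\pm=a_1\pm\bar a_2$. Then $\log|h_\gamma|=\operatorname{Re}(u_+\gamma)$
and $\arg h_\gamma=\operatorname{Im}(u_-\gamma)$. By \eqref{eq:asymptotics},
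$u_\pm-w\zeta$ is bounded and has derivative $O(|\zeta|^{-2})$. For large $r$
each $u_\pm$ is thus injective on $U$, and its image contains a punctured
neighbourhood of $\infty$.

It follows that, outside a compact set of multipliers, each fibre of $h$ is
contained in a pair $\{x,\rho(x)\}$ with $x\in U$. It contains both points
exactly when $h(x)$ is real. The map $h$ is an immersion at these points. In
the coordinates $(a_1,a_2)$ its tangent directions there are close to $(1,0)$
and $(0,1)$, so they are transversal. Finally, $h(x)$ is real whenever
$u_-(x)$ lies in the lattice
$\{u\mid\operatorname{Im}(u\Gamma)\subset\pi\Z\}$, and this happens
infinitely often. This proves the first two statements.

The transforms with multiplier $\chi$ or $\bar\chi$ are the complex lines in
$H^0_\chi$ for non-real $\chi$, and the quaternionic lines for real $\chi$.
So each of the real double points just found carries a single transform.
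\end{proof}

\section{Geometric picture}

Let $f\colon T^2\to\R^3$ have mean curvature one. We identify $\cF$ with
$\cP$ by Theorem~\ref{thm:main}. A Floquet section then has well-defined
poles in $\C_*$, and polynomials in $\mu$ act on Floquet sections. Those
killed by $\mu-\mu_0$ are the $\nabla^{\mu_0}$--parallel sections.

Let $\cH=e\H\oplus ef\H$ be the space of projections of constant sections of
$V$. Its elements give the constant Darboux transforms. Since
$*Ae=\frac12e\,df$, we have for $q\in\H$
\[
\Phi^1(eq)=eq,\qquad
\partial_\mu\Phi^\mu|_{\mu=1}(eq)=\tfrac12e(f-f(p))qi .
\]
Thus $\cH$ consists of the principal parts of order at most two at $\mu=1$.

Let $\varphi\in H^0_\chi$ have no zeros, and suppose that its Darboux
transform $\hat f$, with line bundle $\hat L=\hat\varphi\H$, is immersed.
Then $V=L\oplus\hat L$, and $V/\hat L\cong L$ has degree zero. For a
holomorphic section $\psi$ of $V/L$ let $\tau\psi$ be the projection of
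$\hat\psi$ to $V/\hat L$. The form $d\hat\psi$ is a pointwise quaternionic
multiple of the nowhere vanishing form $d\hat\varphi\in\Gamma(KL)$, so
$\tau\psi$ is holomorphic. This is the map behind Bianchi permutability in
\cite{BLPP}, and its kernel is $\varphi\H$. In the next lemma we also allow
$\hat f=f$, with $\tau$ the identity.

Suppose that $\hat f$ is isothermic with closed form $\hat\omega$, or
constrained Willmore with corrected Hopf field $\hat A$. Put
$(\epsilon,\Omega)=(0,\hat\omega)$ or $(\epsilon,\Omega)=(1,2{*\hat A})$
accordingly. Let $\psi^\sharp$ be the prolongation of $\tau\psi$ with respect
to $\hat f$, and define the quaternionic linear operators
\[
X\psi=d\psi^\sharp,\qquad Y\psi=\Omega\psi^\sharp-\epsilon\,{*d\psi^\sharp}.
\]
Then $Y$ vanishes on $\ker\tau$, and $\ker X=\ker\tau\oplus\cH$.

\begin{lemma}\label{lem:beta}
There is a non-zero polynomial $q(\mu)=\pm\epsilon i(1-\mu^2)+t\mu$ with
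$t\in\R$ such that
\[
Y\Phi^\mu=\beta(\mu)\,X\Phi^\mu,\qquad\beta(\mu)=\frac{q(\mu)}{(\mu-1)^2}.
\]
\end{lemma}

\begin{proof}
For $x$ in the normalisation of $\Sigma_e^\circ$ let $\varphi^x$ be a
parallel section whose value at $p$ spans $\cE_x$, chosen locally holomorphic
in $x$. The form $Y\varphi^x\in\Gamma(K\hat L)$ is closed. For $\epsilon=1$
this is Lemma~\ref{lem:closed}, and for $\epsilon=0$ it holds because
$\hat\omega$ vanishes on $\hat L$. If $h(x)\ne1$ the twisted cohomology of
the torus vanishes, so $Y\varphi^x$ has a primitive with multiplier $h(x)$.
This primitive is a prolongation with respect to $\hat f$. For $x$ outside a
discrete set it is therefore a multiple of $(\varphi^x)^\sharp\neq0$. Hence
\begin{equation}\label{eq:beta}
Y\varphi^x=\beta(x)X\varphi^x
\end{equation}
for a meromorphic function $\beta$, and $\beta\circ\rho=\bar\beta$. We
determine $\beta$ from its behaviour at the ends and from its poles.

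For $\sigma=(\varphi^x)^\sharp$ and $\beta(x)\ne\pm i\epsilon$, equation
\eqref{eq:beta} reads
\[
d\sigma=(\beta+i\epsilon)^{-1}\Omega\oz\sigma
+(\beta-i\epsilon)^{-1}\Omega\zo\sigma .
\]
Let $\lambda$ be the larger modulus of the two coefficients. Up to a bounded
term, the right hand side is given by an endomorphism of size $O(\lambda)$
which takes values in a fixed subbundle and vanishes on it. For $\epsilon=0$
this subbundle is $\hat L$. For $\epsilon=1$ at most one coefficient has
modulus greater than one, and the subbundle is $\hat L_+$ or $\hat L_-$ by
\eqref{eq:nilpotent}. Rescaling the subbundle by $(1+\lambda)^{1/2}$ relative
to a complement makes all coefficients $O(1+\lambda^{1/2})$. Gronwall's
inequality gives $\log|h_\gamma(x)|=O(1+\lambda^{1/2})$ for each $\gamma$. By
\eqref{eq:asymptotics}, $\lambda$ is then at least a positive multiple of
$|\zeta|^2$ near $P_\infty$. So in all cases, for a fixed sign,
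\begin{equation}\label{eq:ends}
\beta=\mp i\epsilon+O(\zeta^{-2})\qquad\text{at }P_\infty .
\end{equation}

Over $\mu=1$ there are two points, exchanged by $\rho$, and their eigenlines
span $W_p$. The first $n$ Taylor coefficients of $\varphi^x$ at these two
points thus span the principal parts of order at most $n$ in $\cP(1)$.
Expanding \eqref{eq:beta} there shows that $Y\cP(1)\subset X\cP(1)$. So
$\cN=\ker\tau+\cP(1)$ satisfies $Y\cN\subset X\cN$, and it contains $\ker X$.

Let $x_0$ be a point with $\mu(x_0)\ne1$. The Taylor coefficients $\varphi_k$
of $\varphi^x$ at $x_0$ lie in $\cP(\mu(x_0))$. They span an infinite
dimensional space because $h$ is not constant, so there is a first $k$ with
$\varphi_k\notin\cN$. If $\beta$ had a pole at $x_0$, then
$X\varphi^x=\beta^{-1}Y\varphi^x$ would express $X\varphi_k$ through the
$Y\varphi_l$ with $l<k$. This gives $X\varphi_k\in X\cN$, and so
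$\varphi_k\in\cN$. Hence $\beta$ has poles only over $\mu=1$.

By symmetry these two poles have the same order $n$. The first $n$ Taylor
coefficients at both points lie in $\ker X$, which has complex dimension at
most six. If $n>2$ it follows that $n=3$ and that $\ker\tau$ contains some
$\psi\in\cP(1)$ of order three. Then \eqref{eq:beta} gives $0=Y\psi=X\psi'$
with $\psi'\in\cP(1)$ of order six, whereas $\ker X$ consists of the
principal parts of order at most three. So $n\le2$.

Put $b=i(1-\mu^2)/(\mu-1)^2$. Then $b\circ\rho=\bar b$ and $b(\infty)=-i$. By
\eqref{eq:ends} and its image under $\rho$, the function
$\mu^{-1}(\mu-1)^2(\beta\mp\epsilon b)$ is holomorphic on the compact
normalised curve. It is a constant $t$, which is real by symmetry. So $\beta$
has the stated form. Since the two eigenlines generically span $W_p$,
equation \eqref{eq:beta} gives the identity for $\Phi^\mu$. If $q=0$ then
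$\epsilon=0$ and $\hat\omega(\varphi^x)^\sharp=0$. Every $\tau\varphi^x$
would then vanish on an open set, and hence identically, which is impossible.
\end{proof}

\begin{theorem}\label{thm:geometry}
Let $f\colon T^2\to\R^3$ be a constant mean curvature torus. Let $\hat f$ be
an immersed Darboux transform given by a section $\varphi\in H^0_\chi$
without zeros.
\begin{enumerate}
\item $\hat f$ is isothermic if and only if some non-zero element of
$\varphi\H$ is killed by $\mu+c(\mu-1)^2$ for some $c\in\C$.
\item $\hat f$ is constrained Willmore if and only if some non-zero element
of $\varphi\H$ is killed by $i(1-\mu^2)+t\mu+c(\mu-1)^2$ for some $t\in\R$
and $c\in\C$.
\item $\hat f$ has both properties if and only if it is a $\mu$--Darboux
transform. In particular, only the $\mu$--Darboux transforms are M\"obius
equivalent to constant mean curvature tori in three dimensional space forms.
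\end{enumerate}
\end{theorem}

\begin{proof}
In the situation of Lemma~\ref{lem:beta}, multiplication by $\beta$ is a
well-defined map $\cP\to\cP/\cH$. Taking residues gives
\begin{equation}\label{eq:YX}
Y\psi=X(\beta\psi)\qquad\text{for all }\psi\in\cP .
\end{equation}
If $\hat f$ is isothermic or constrained Willmore, $\beta$ therefore maps
$\varphi\H$ into $\ker X/\cH\cong\varphi\H$. This complex endomorphism of
$\varphi\H$ has an eigenvector, with eigenvalue $c'$ say. The eigenvector is
killed by $q-c'(\mu-1)^2$. This proves necessity in (i) and (ii).

For sufficiency apply Lemma~\ref{lem:beta} to $f$ itself. Its isothermic form
$\omega$ gives $q=t_0\mu$ with $t_0\ne0$. Adding real multiples of $\omega$
to the Lagrange multiplier then produces every $t\in\R$ for $\epsilon=1$. So
each polynomial in (i) and (ii) is a multiple of some $q-c'(\mu-1)^2$, where
$q$ belongs to a pair $(\epsilon,\Omega)$ for $f$. If it kills
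$\psi\in\varphi\H$, then \eqref{eq:YX} gives
\begin{equation}\label{eq:eigen}
\Omega\hat\psi-\epsilon\,{*d\hat\psi}=d\hat\psi\,c'.
\end{equation}

Let $\epsilon=1$. For $c'\ne\pm i$ equation \eqref{eq:eigen} says that
$\hat\psi$ is parallel for the constrained Willmore family at the parameter
$(c'-i)/(c'+i)$. Immersed Darboux transforms given by such sections are
constrained Willmore \cite[Theorem 2.5]{Bohle}. For $c'=\pm i$ the polynomial
has at most one root in $\C_*$, and this root is simple. So $\psi$ is
parallel, and $\hat f$ has constant mean curvature \cite[Theorem 3.6]{CLP}.

Let $\epsilon=0$ and $\Omega=\omega$. Then $c'\ne0$, because multiplication
by $\mu$ is injective. Define $C\in\Gamma(\End\hat L)$ by
$C\hat\psi=\hat\psi c'$. In the splitting $V=L\oplus\hat L$ it is parallel,
and \eqref{eq:eigen} reads $\omega=\hat\delta C$. In particular $C$ is
defined on $T^2$. Consider $\hat\omega=C\delta\in\Omega^1(\Hom(L,\hat L))$.
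The off-diagonal part of $d\hat\omega$ vanishes because $C$ is parallel and
$d$ is flat. The diagonal parts are
$\hat\delta\wedge\hat\omega=\omega\wedge\delta$ and
$\hat\omega\wedge\hat\delta=C\delta\wedge\omega C^{-1}$, and they vanish
because $d\omega=0$. Thus $\hat f$ is isothermic; compare \cite{Leschke}.

(iii) Suppose that $\hat f$ has both properties. By the isothermic case,
$\mu/(\mu-1)^2$ maps $\varphi\H$ into $(\varphi\H\oplus\cH)/\cH$. It raises
the order of any pole at $1$ by two. Considering an element of maximal order
shows that no element of $\varphi\H$ has a pole at $1$. Next, changing the
Lagrange multiplier of $\hat f$ by a multiple of $\hat\omega$, we can arrange
that $t=0$ in (ii). The polynomial is then $\mu-1$ times a non-zero factor of
degree at most one. A section without a pole at $1$ which it kills is
parallel. Conversely, $\mu$--Darboux transforms have constant mean curvature
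and so have both properties.
\end{proof}

\begin{corollary}
After passing to a cover of degree at most two, every constant mean curvature
torus in $\R^3$ has immersed closed Darboux transforms which are neither
isothermic nor constrained Willmore.
\end{corollary}

\begin{proof}
The curve $\Sigma_e^\circ$ has a point $x$ with $y=0$; see the proof of
\cite[Corollary 5.5]{CLP}. There $h(x)^2=1$ and $\mu(x)\ne1$. Pass to the
cover on which $h(x)$ is trivial. The parallel section $\varphi^x$ has no
zeros, and its Darboux transform is immersed because $Q$ has no zeros
\cite[proof of Lemma 3.4]{CLP}. Both conditions are open, so they hold for
$\varphi=\varphi^x+s\,ef\in H^0_1$ with $s>0$ small. Every non-zero element
of $\varphi\H$ has a double pole at $1$ and a further pole elsewhere. No
non-zero polynomial of degree at most two kills such a section.
\end{proof}

\appendix
\section{Covers of the Clifford torus}

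We compare \eqref{eq:dim} with a direct calculation. In a suitable coordinate
and frame, the holomorphic sections for the Clifford torus are the solutions
of
\[
\partial_{\bar z}\psi_1=-\psi_2,\qquad\partial_z\psi_2=\psi_1 .
\]
For even $n$ the lattice $\Gamma=\pi n\Z[i]$ defines a cover on which this
frame is periodic. Up to a rotation of $\mu=\zeta^2$, the parallel sections
are spanned by $e^{i(\zeta z+\bar z/\zeta)}(1,-i/\zeta)$, so
\[
\tr H^\mu_\gamma=2\cos(\zeta\gamma+\bar\gamma/\zeta).
\]
The functions $\tr H_\gamma-2$ vanish simultaneously exactly when
$n\zeta=k+il$ with integers satisfying $k^2+l^2=n^2$. Their minimal order
there is two, and $\pm(k,l)$ give the same $\mu$. Hence
\[
\dim_\C H^0_1=\#\{(k,l)\in\Z^2\mid k^2+l^2=n^2\},
\]
which agrees with the Fourier expansion of
$\partial_z\partial_{\bar z}\psi_1=-\psi_1$. This number is unbounded,
although $\Sigma_e$ is the same rational curve for all $n$. The dimensions in
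Corollary~\ref{cor:space} therefore admit no bound in terms of the spectral
genus alone.

\end{document}
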